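\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\newcommand{\C}{\mathbb{C}}
\newcommand{\X}{\mathfrak{X}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\T}{\mathrm{t}}
\newcommand{\F}{\mathtt{F}}
\newcommand{\SL}[1]{\mathrm{SL}(#1,\C)}
\newcommand{\GL}[1]{\mathrm{GL}(#1,\C)}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\St}{St}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{rem}[thm]{Remark}

\title[Minimal Coordinates beyond Free Groups]{Minimal Affine Coordinates for $\SL{n}$ Character Varieties of Closed Surfaces and of Groups with Few Relators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Lawton found minimal affine embeddings of the $\SL{3}$ character varieties of free groups. We extend his theorem to closed surfaces and to every $\SL{n}$. In genus $g\geq2$, except possibly when $n=g=2$, the minimal number of global coordinates is the dimension of the tangent space at the trivial character. We compute this number for $n=2,3$. In large genus it is attained by traces of group elements. The same holds for every group whose number of relators is at most a small multiple of its number of generators.
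\end{abstract}

\section{Introduction}

Our aim is to find the smallest affine space that contains a character variety when the group is not free.

Let $\Gamma$ be a finitely generated group, let $n\geq 2$, and let $\X(\Gamma)$ be the $\SL{n}$ character scheme of $\Gamma$. Write $I\subset\C\Gamma$ for the augmentation ideal, and put
$$E_n(\Gamma)=I^2\big/\big([I,I]+\mathrm{span}\{x^{n+1}\mid x\in I\}\big),\qquad e_n(\Gamma)=\dim E_n(\Gamma).$$
For the free group $\F_r$ and $n=3$, Lawton \cite{La} gave
$$N_r=\tfrac{r}{240}\left(396+65r^2-5r^3+19r^4+5r^5\right)$$
words whose traces form a minimal affine embedding. Here $N_r=e_3(\F_r)$. Let $\pi_g$ be the fundamental group of the closed orientable surface of genus $g$. We prove

\begin{thm}\label{surface}
Let $n,g\geq2$ with $(n,g)\neq(2,2)$, and let $e=e_n(\pi_g)$. There are $w_1,\dots,w_e\in\C\pi_g$ such that
$$[\rho]\mapsto(\tr\rho(w_1),\dots,\tr\rho(w_e))$$
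is a closed embedding $\X(\pi_g)\to\C^e$, and $e$ is minimal among all closed embeddings. If $g$ is large enough in terms of $n$, the $w_i$ can be taken in $\pi_g$.
\end{thm}

For a free group, a grading turns generators of the cotangent space at the trivial character into global coordinates. The surface relation does not respect this grading. We show instead that every non-central character has a much smaller tangent space, which leaves room for a general position argument.

The rest of this section gives background and states the remaining results. Section 2 describes the tangent spaces. Section 3 treats closed surfaces in two reductions, one local and one global. Section 4 replaces elements of the group ring by group elements.

\subsection{Character Schemes}
The ring $\C[\X(\Gamma)]$ consists of the conjugation invariant functions on the scheme $\Hom(\Gamma,\SL{n})$. Its closed points are the classes of semisimple representations. Each $x\in\C\Gamma$ gives a function $\T(x)\colon[\rho]\mapsto\tr\rho(x)$, and these functions generate the ring. A tangent vector is therefore determined by a linear functional on $\C\Gamma$, and we identify the two.

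A point is \emph{central} if the representation is scalar. Twisting by a central character is an automorphism of $\X(\Gamma)$ that multiplies each $\T(\gamma)$, $\gamma\in\Gamma$, by a nonzero constant. So all central points behave like the trivial one.

\subsection{The Fundamental Theorems}\label{fund}
Call an invariant of $n\times n$ matrices \emph{decomposable} if it is a linear combination of products of two or more traces of nonempty words. We use the following facts from \cite{P1,P2,Ra}; see also \cite{DF}.
\begin{enumerate}
\item[(F1)] There is a least $d=d(n)$ such that traces of words of length at most $d$ generate the invariants of any number of matrices. Thus $\tr(X_0\cdots X_d)$ is decomposable and $\tr(X_1\cdots X_d)$ is not. One has $3\leq d\leq n^2$.
\item[(F2)] The $\GL{n}$ character ring of $\Gamma$ is generated by the $\T(\gamma)$, subject only to $\T(1)=n$, $\T(\gamma\delta)=\T(\delta\gamma)$, and the fundamental trace identity in $n+1$ arguments.
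\item[(F3)] For generic matrices indexed by a basis of a vector space $V$, let $Q=\bigoplus_{m\geq1}Q_m$ be the space of invariants of positive degree modulo decomposables. It is the quotient of $T^+V=\bigoplus_{m\geq1}V^{\otimes m}$ by the span of commutators and $(n+1)$-st powers.
\item[(F4)] If $G$ is a consequence of the identity $x^n=0$, then $\tr(UG)$ is decomposable. By Higman's lemma \cite{Hi}, this applies to $G=Y^{n-1}WZ^{n-1}$.
\end{enumerate}

\subsection{Earlier Work}
Abeasis and Pittaluga \cite{AP} computed $Q$ for $n=3$, and Lawton \cite{La} turned their result into explicit coordinates. Gongopadhyay and Lawton \cite{GL} proved that for free groups and every $n$ the minimal number of coordinates is the tangent dimension at the trivial character. They also made the case of $\F_2$ and $n=4$ explicit.

For other groups and $n=2$, March\'e and Wolff \cite{MW} described the tangent space at the trivial character, and Heusener and Porti \cite{HP} gave equations for the character scheme. We know of no earlier determination of the minimal embedding dimension for a closed surface of genus at least two.

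\subsection{Main Results}
For $n=2,3$ the number in Theorem \ref{surface} is explicit.

\begin{thm}\label{count}
Let $g\geq2$ and $r=2g$. Then $e_2(\pi_g)=\binom{r+1}{3}$. Moreover $e_3(\pi_2)=99$, and for $g\geq3$
$$e_3(\pi_g)=N_r-\tfrac16\left(2r^4+5r^3-5r^2-2r+6\right).$$
\end{thm}

In genus $2$ and $3$, Lawton's coordinates for $\F_{2g}$ number $185$ and $1629$. The closed surface needs exactly $99$ and $1048$.

The next theorem places no hypothesis on the group.

\begin{thm}\label{words}
For each $n\geq2$ there is a constant $C_n$ with the following property. If $\Gamma$ is generated by $r\geq2$ elements and
$$M\geq\max\{e_n(\Gamma),\ C_nr^{d-1}\log r\},$$
then there are $M$ elements of $\Gamma$ whose traces give a closed embedding $\X(\Gamma)\to\C^M$. No closed embedding has fewer than $e_n(\Gamma)$ coordinates.
\end{thm}

\begin{cor}\label{few}
For each $n\geq 2$ there is a constant $C_n'$ with the following property. If $\Gamma$ has $r$ generators and $m$ relators, with $r\geq C'_n(m+1)$, then $\X(\Gamma)$ is embedded by the traces of $e_n(\Gamma)$ elements of $\Gamma$, and this number is minimal among all closed embeddings.
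\end{cor}

\begin{proof}
The traces of products of $d$ distinct letters are indecomposable, so $e_n(\F_r)\geq\binom rd$. A tangent vector at the trivial character of $\F_r$ kills $I^{d+1}$ (Lemma \ref{vanish}). It descends to $\Gamma$ if it kills $(\varrho-1)x$ for each relator $\varrho$ and each $x\in\C\F_r/I^d$. By Proposition \ref{trivial},
$$e_n(\Gamma)\geq\binom rd-m(r+1)^{d-1}.$$
This exceeds $C_nr^{d-1}\log r$ once $C_n'$ is large.
\end{proof}

The last sentence of Theorem \ref{surface} is the case $\Gamma=\pi_g$.

\begin{rem}
If the relators are independent in $H_1(\F_r;\C)$, then $\C\Gamma/I^{d+1}\cong\C\F_{r-m}/I^{d+1}$, so $e_3(\Gamma)=N_{r-m}$. For example, a closed nonorientable surface of large genus $k$ needs exactly $N_{k-1}$ traces. Some hypothesis is needed in Corollary \ref{few}. For $\Gamma=(\mathbb Z/n)^r$ the scheme is a finite set, yet fewer than $r$ traces of group elements cannot separate its central points.
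\end{rem}

\begin{rem}
Three questions are left open. For $n=g=2$, our argument only places the minimum between $10$ and $13$. In small genus, we do not know whether group elements attain the minimum. For $n\geq4$, the number $e_n(\Gamma)$ is given by finite linear algebra, but we have no closed formula, even for free groups.
\end{rem}

\section{Tangent Spaces of $\X(\Gamma)$}

\subsection{Central Characters}
The following consequence of (F2) gives the lower bounds in Theorems \ref{surface} and \ref{words}.

\begin{prop}\label{trivial}
The map $x\mapsto d\T(x)$ identifies $E_n(\Gamma)$ with the cotangent space at the trivial character.
\end{prop}

\begin{proof}
Work first with $\GL{n}$. By (F2), a tangent vector is a functional $f$ that kills $1$, commutators, and the linearized fundamental identity. That identity holds automatically if one argument is $1$. With all arguments in $I$, it is the polarization of $f(x^{n+1})=0$.

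Differentiating the determinant along $f$ gives a homomorphism $\delta_f\colon\Gamma\to\C$, and $f$ is tangent to $\X(\Gamma)$ exactly when $\delta_f=0$. The tangent vectors that kill $I^2$ are the homomorphisms $h\colon\Gamma\to\C$, and $\delta_h=h$. Hence restriction to $I^2$ identifies the kernel of $f\mapsto\delta_f$ with $E_n(\Gamma)^*$.
\end{proof}

\subsection{Non-central Characters}
Away from the central points, two more families of traces become redundant.

\begin{lem}\label{vanish}
Let $\rho$ be semisimple, let $K$ be its kernel in $\C\Gamma$, and let $\m\subset\C[\X(\Gamma)]$ be the maximal ideal of $[\rho]$.
\begin{enumerate}
\item[$(i)$] $\T(K^{d+1})\subset\m^2$.
\item[$(ii)$] If $\rho$ is not central, then $\T(K^d)\subset\m^2$.
\item[$(iii)$] If $\rho$ is not central, then $\T(uy^{n-1}z^{n-1})\in\m^2$ for all $u,y,z\in K$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $v\in\C\Gamma$ satisfy $\tr\rho(v)=0$. Take a decomposable invariant that is linear in one letter. Substitute $v$ for that letter and elements of $K$ for the others. Every trace factor then lies in $\m$, so the result lies in $\m^2$. By (F1) and (F4),
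\begin{equation}\label{absorb}
\T(vK^d)\subset\m^2,\qquad \T(uy^{n-1}vz^{n-1})\in\m^2\quad(u,y,z\in K).
\end{equation}
Taking $v\in K$ gives $(i)$.

If $\rho$ is not central, then $\rho(\C\Gamma)$ contains an idempotent $P$ of rank $k$ with $0<k<n$. Choose $v$ with $\rho(v)=nP-k$, which is traceless and invertible. Then $K^d\subset vK^d+K^{d+1}$, and $(ii)$ follows.

For $y\in K$, the Cayley--Hamilton theorem writes the adjugate $\adj y$ as $(-y)^{n-1}$ plus a polynomial in $y$ with coefficients in $\m$. So \eqref{absorb} gives $\tr\big(u\adj(y)\,v\adj(z)\big)\in\m^2$. Replace $y$ by $vy$ and use $\adj(vy)\,v=\det(v)\adj(y)$. This yields
$$\det(v)\tr\big(u\adj(y)\adj(z)\big)\in\m^2.$$
Since $\det(v)\notin\m$, we obtain $(iii)$.
\end{proof}

\section{Closed Surfaces: Minimal Generators and Reductions}

Let $a_1,b_1,\dots,a_g,b_g$ be standard generators of $\pi=\pi_g$. Put $r=2g$ and $s=2g-2$. Let $V=H_1(\pi;\C)$, with corresponding basis $\alpha_i,\beta_i$, and let $\omega=\sum_i[\alpha_i,\beta_i]$.

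The completed group algebra of $\pi$ is isomorphic to the completed tensor algebra of $V$ modulo $\omega$. The isomorphism can be chosen to send $a_i-1$ and $b_i-1$ to $\alpha_i$ and $\beta_i$ plus higher terms \cite{Ma}. By (F3),
\begin{equation}\label{graded}
E_n(\pi)\cong\bigoplus_{m\geq2}Q_m/R_m,\qquad R_m=\tr\big(\omega V^{\otimes(m-2)}\big).
\end{equation}
The group $\mathrm{Sp}(V)$ acts on the right-hand side.

We detect indecomposable invariants by a test in the spirit of Kuzmin's lower bound for $d$ (see \cite{DF}). Let $H$ be the quotient of $\C[\lambda_1,\dots,\lambda_n]$ by the ideal generated by the symmetric polynomials without constant term. Put $x=\mathrm{diag}(\lambda_1,\dots,\lambda_n)$. Suppose an invariant is linear in $k$ further letters, where $2\leq k\leq n$, and evaluate these at $E_{12},E_{23},\dots,E_{k1}$. A trace containing some but not all of them vanishes. So \emph{a decomposable invariant has value $0$ in $H$}. The same is true for an invariant of degree $n$ in one further letter, evaluated at $E_{12}+E_{23}+\dots+E_{n1}$.

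\subsection{First Reduction: The Trivial Character}
We prove Theorem \ref{count}. For $n=2$ we have $Q_2=S^2V$, $Q_3=\Lambda^3V$ and $R_3=\omega\wedge V$. The total is $\binom{r+1}2+\binom r3-r=\binom{r+1}3$.

Now let $n=3$. Write $S_\nu$ for the Schur functor applied to $V$, and $[\nu]$ for the irreducible $\mathrm{Sp}(V)$-module, which is zero if $\nu$ has more than $g$ rows. The second column of Table \ref{tab:count} is the result of \cite{AP}, and its dimensions add up to $N_r$. We must verify the other columns.

\begin{table}[!ht]
\begin{center}
\begin{tabular}{|c|c|c|c|}
\hline
$m$ & $Q_m$ & $\dim R_m$ for $g\geq3$ & $\dim Q_m/R_m$ for $g=2$\\ \hline
2 & $S_2$ & $0$ & 10\\
3 & $S_3+S_{111}$ & $r$ & 20\\
4 & $S_{22}+S_{211}$ & $r^2$ & 19\\
5 & $S_{311}+S_{221}+S_{11111}$ & $r^3-\binom{r+2}3-r$ & 20\\
6 & $S_{33}+S_{3111}$ & $(r^4-4r^2+3)/3$ & 30\\ \hline
\end{tabular}
\end{center}
\caption{Generators and reductions for $n=3$.}\label{tab:count}
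\end{table}

Table \ref{tab:test} records the tests we need. There $(p,q)=(E_{12},E_{21})$ if $y$ is absent, and $(p,q,y)=(E_{12},E_{23},E_{31})$ otherwise. We write $\St$ for the standard polynomial of degree three. In $H$ one has $\lambda_i\lambda_j=\lambda_k^2$ and $\lambda_i^2\lambda_j\neq0$ for distinct $i,j,k$. Every value in the table is nonzero except (7).

\begin{table}[!ht]
\begin{center}
\begin{tabular}{|c|l|l|}
\hline
 & Trace of & Value in $H$\\ \hline
(1) & $[p,q]x^2$ & $\lambda_1^2-\lambda_2^2$\\
(2) & $[x,p][x,q]$ & $3\lambda_3^2$\\
(3) & $[x,p]xqx$ & $2\lambda_1^2\lambda_2$\\
(4) & $[y,p][x^2,q]+[q,p][x^2,y]$ & $-3\lambda_3^2$\\
(5) & $[p,x]\St(x,q,y)$ & $2\lambda_3(\lambda_1-\lambda_2)$\\
(6) & $([x,p][x,q]+[x,q][x,p])y$ & $-3\lambda_2^2$\\
(7) & $[x,p](xyq-qyx)+[x,q](xyp-pyx)$ & $0$\\
(8) & $[p,q]x^2yx$ & $\lambda_1\lambda_3^2$\\
(9) & $[p,x]\St(x,q,y)x$ & $2\lambda_1^2\lambda_3$\\
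(10) & $[p,x]([x,q][x,y]+[x,y][x,q])$ & $(\lambda_2-\lambda_1)(\lambda_2-\lambda_3)(\lambda_3-\lambda_1)$\\ \hline
\end{tabular}
\end{center}
\caption{Test values.}\label{tab:test}
\end{table}

The map $w\mapsto\tr(\omega w)$ is $\mathrm{Sp}(V)$-equivariant, so we may examine it on highest weight vectors. Since $Q$ is multigraded, one nonzero multihomogeneous component, or a nonzero polarization of one, shows that an image is nonzero.

\emph{Degrees $3$ and $4$.} We have $R_3=\omega\wedge V\cong V$. The module $V^{\otimes2}=[2]+[1,1]+[0]$ has highest weight vectors $\alpha_1^2$, $[\alpha_1,\alpha_2]$ and $\omega$. The first has nonzero image by (1), and the other two by (2). So $\dim R_4=r^2$ for all $g\geq2$.

\emph{Degree $5$.} By (F4) the map kills $S^3V$, and
$$V^{\otimes3}/S^3V=2[2,1]+[1,1,1]+3[1].$$
The highest weight vectors of type $[2,1]$ are represented by $\alpha_1\alpha_2\alpha_1$ and $[\alpha_1^2,\alpha_2]$. Their images are nonzero by (3) and (4). They are independent because word reversal, which acts on $Q$ through transposition, gives them opposite signs. For $g\geq3$, the image of $\St(\alpha_1,\alpha_2,\alpha_3)$ is nonzero by (5).

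The copies of $[1]$ consist of the elements $\omega v$, $v\omega$ and $\theta(v)=\sum_i(\alpha_iv\beta_i-\beta_iv\alpha_i)$. The first two have the same image. Take $v=\alpha_2$ and test the components of multidegree $\alpha_1^2\beta_1^2\alpha_2$. The value is (6) for $\omega v$ and (7) for $\theta(v)$. For $g\geq3$, the image of $\theta(v)$ has a nonzero component in $\Lambda^5V$, a multiple of $\omega\wedge\omega\wedge v$. So exactly two copies of $[1]$ survive. For $g=2$ only one survives, since then $S_{311}=[3]+[2,1]$, $S_{221}=[2,1]+[1]$ and $\Lambda^5V=0$. This gives the fourth row of Table \ref{tab:count}.

\emph{Degree $6$.} Consider the multilinear elements of $Q_6$ that are antisymmetric in two fixed letters $p,q$. By Pieri's rule, as a module for permutations of the other four letters, they have types $(3,1)$, $(2,1,1)$ and $(2,2)$, each once. Rows (8), (9) and (10), in this order, are specializations of $\tr([p,q]w)$ with $w$ of these types. Hence the elements $\tr([p,q]w)$ span the whole module.

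It follows that $R_6$ contains every element obtained by inserting $\omega$ into any two tensor positions. Weyl's construction \cite{FH} then gives $Q_6/R_6=[3,3]+[3,1,1,1]$. For $g=2$ this has dimension $30$. For $g\geq3$, Littlewood's formula gives
\begin{align*}
\dim[3,3]&=\dim S_{33}-\dim S_{22},\\
\dim[3,1,1,1]&=\dim S_{3111}-\dim S_{31}-\dim S_{211}+r^2-1,
\end{align*}
where the second expression correctly vanishes at $g=3$. Since $S_{22}+S_{31}+S_{211}$ has dimension $r^2(r^2-1)/3$, the last row follows. Adding the rows proves Theorem \ref{count}. \qed

\subsection{Second Reduction: Global Coordinates}
We return to general $n$ and recall the local structure of $\X=\X(\pi)$ from \cite{GM,Si,BS}. The schemes $\Hom(\pi,\GL{k})$ are reduced and irreducible, and the irreducible representations are dense in them. The variety $\X$ has dimension $D=s(n^2-1)$.

The \emph{type} of a semisimple $\rho$ lists the dimensions $n_i$ and the multiplicities of its distinct irreducible summands $\rho_i$. The characters of one type form a stratum $Z$, with
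$$\dim Z=\sum_i(sn_i^2+2)-2g.$$
Formally near $[\rho]$, the variety $\X$ is the symplectic reduction of $H^1(\pi,\mathfrak{sl}_n)$ by the centralizer of $\rho$. Here $\dim H^1(\pi,\Hom(\rho_i,\rho_j))=sn_in_j+2\delta_{ij}$. In particular the tangent dimension $\tau(Z)$ depends only on the type.

\begin{prop}\label{gap}
Every non-central stratum satisfies $\tau(Z)\leq e_n(\pi)-\sigma$, where
$$\sigma=\sum_{c=1}^{n-2}\ \sum_{j=n}^{n-1+c}\binom{j+s-1}{j}\ \geq\ \binom{n-1}{2}\binom{n+s-1}{n}.$$
\end{prop}

\begin{proof}
Let $V'\subset V$ be spanned by all basis vectors except $\alpha_1$. In \eqref{graded}, let $W$ be the span of the classes $\tr(uy^{n-1}z^{n-1})$ with $u,y,z\in T^+V'$. We first show that $\dim W\geq\sigma$.

Put $x=\beta_1$ and $y=\alpha_2$. Setting the other letters to zero kills $\omega$, so indecomposable invariants in $x,y$ stay nonzero in \eqref{graded}. For $1\leq c\leq n-2$, the element $\tr(yx^c\,y^{n-1}x^{n-1})\in W$ has test value
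$$\Phi_c=\sum_{i\in\mathbb Z/n}\lambda_i^{n-1}\lambda_{i+1}^c.$$
Multiply by $\lambda_2^{n-2-c}\lambda_3^{n-3}\cdots\lambda_{n-1}$ and antisymmetrize. In this degree, $\binom n2$, antisymmetrization kills the ideal defining $H$. The term $i=1$ gives the Vandermonde determinant. If $c<n-2$, all other terms give zero. If $c=n-2$, the only other survivors are $i=n$ and, when $n=3$, $i=2$; both give the Vandermonde determinant with sign $+1$. So $\Phi_c\neq0$ in $H$.

The span of those generators of $W$ that involve only $x$ and $y$ is stable under $\GL{2}$. It therefore has nonzero elements of total degree $2n-1+c$ and of every $y$-degree $j$ with $n\leq j\leq n-1+c$. Let $V''$ be spanned by the $\alpha_i,\beta_i$ with $i\geq2$. The group $\mathrm{Sp}(V'')$ preserves $W$, and each of these elements is a highest weight vector generating a copy of $S^jV''$. The copies differ in total degree or in $j$, so $\dim W\geq\sigma$.

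Now let $K'\subset\C\pi$ be the ideal generated by the $\gamma-1$, where $\gamma\neq a_1$ is a standard generator. By polarization, the linear span of the functions $\T(uy^{n-1}z^{n-1})$ with $u,y,z\in K'$ contains functions whose lowest terms form a homogeneous basis of $W$. Their differentials at the trivial character are independent. Complete $\sigma$ of them to $e_n(\pi)$ functions whose differentials form a basis there. These differentials span the cotangent space at all nearby points.

For $0<k<n$ and $\zeta\neq1$ near $1$, let $\rho_\zeta$ send $a_1$ to $\mathrm{diag}(\zeta^{n-k}I_k,\zeta^{-k}I_{n-k})$ and the other generators to the identity. It is not central, and it kills $K'$. By Lemma \ref{vanish}$(iii)$, our $\sigma$ chosen differentials vanish at $\rho_\zeta$. So the tangent dimension there is at most $e_n(\pi)-\sigma$.

Finally, every sum of one-dimensional representations is a limit of irreducible ones. Hence each non-central stratum has $\rho_\zeta$ in its closure for some $k$. If there are several distinct summands, let $\rho_1$ tend to a multiple of one character and the others to multiples of the second. If there is only one, it has dimension at least two and can tend to a sum involving both characters. The determinant can be corrected along the way by a scalar character. Upper semicontinuity of the tangent dimension completes the proof.
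\end{proof}

\begin{proof}[Proof of Theorem \ref{surface}]
Put $e=e_n(\pi)$, and embed $\X$ in some $\C^M$ by traces. We use the general projection argument of Kaliman and Srinivas \cite{Ka,Sr}. Suppose that
\begin{equation}\label{need}
2D+1\leq e,\qquad \dim Z+\tau(Z)\leq e\quad\text{for every stratum }Z.
\end{equation}
Then the secant directions, tangent directions and points at infinity of $\X$ lie in a closed subset of $\mathbb P^{M-1}$ of dimension less than $e$. The kernel of a general linear map $\C^M\to\C^e$ misses this subset. On $\X$ such a map is finite, injective, and injective on tangent spaces, so it is a closed embedding. Its coordinates are traces of elements of $\C\pi$. It remains to check \eqref{need}.

For $n=2$ and $g\geq3$, and for $n=3$ and $g\geq2$, the first inequality follows from Theorem \ref{count}. Passing from size $n$ to size $n-1$ gives a surjection of the spaces \eqref{graded}. Its kernel contains the copy of $S^nV$ spanned by the $\tr(v^n)$. For $n\geq4$ this copy has dimension $\binom{n+s+1}{n}\geq2s(2n-1)$, which is the increase in $2D$. So the first inequality holds by induction.

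The second inequality is an equality at central points, and it reads $2D\leq e$ on the irreducible locus. Every other stratum has $\dim Z\leq s(n-1)^2+2$. By Proposition \ref{gap} it is enough to have
$$\binom{n-1}{2}\binom{n+s-1}{n}\geq s(n-1)^2+2.$$
This holds for $s=2$ and $n\geq5$, and for $s=4$ and $n=3,4$. It persists as $s$ grows, because $\binom{n+s-1}{n}/s$ increases. The cases left are $n=2$ and $(n,g)=(3,2),(4,2)$.

If $\rho$ is multiplicity free, its centralizer is a torus. Counting the generating monomial invariants on $H^1(\pi,\mathfrak{sl}_n)$ gives $\tau(Z)\leq\dim Z+(sn_1n_2)^2$ for two summands. For three one-dimensional summands it gives $\tau(Z)\leq\dim Z+3s^2+2s^3$. Now:
\begin{itemize}
\item For $n=2$ and $g\geq3$, the one remaining stratum has $\dim Z+\tau(Z)\leq4g+s^2\leq\binom{2g+1}3$.
\item For $(n,g)=(3,2)$ we have $\sigma=4$. The remaining strata of dimension greater than $4$ have summands of dimensions $2,1$ or $1,1,1$. They give $\dim Z+\tau(Z)\leq36$ and $44$, while $e=99$.
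\item For $(n,g)=(4,2)$ we have $\sigma=16$. The only remaining stratum of larger dimension has summands of dimensions $3,1$. It gives $\dim Z+\tau(Z)\leq76$, while $e\geq99$.
\end{itemize}
Minimality follows from Proposition \ref{trivial}. The statement about group elements follows from Corollary \ref{few}, which rests on the next section.
\end{proof}

\section{Traces of Group Elements}

Traces of group elements do not form a linear system, so general projection is unavailable. We choose the words at random instead. In this section $a_1,\dots,a_r$ generate $\Gamma$, we put $h=2n^2$, and all constants depend only on $n$.

\subsection{Counting Parameters}

\begin{lem}\label{expand}
Let $A$ be an algebra generated by $a_1,\dots,a_r$, and let $K$ be an ideal of codimension at most $h$. Then
$$\dim A/K^d\leq h\sum_{l<d}(rh)^l.$$
If $f$ is a functional with $f(K^d)=0$ and $w$ is a word of length at most $L$, then $f(w)=P_w(\xi)$. Here $\xi$ is a list of $O(r^{d-1})$ numbers that does not depend on $w$, and $P_w$ is a polynomial of degree at most $L+1$ that does not depend on $(A,K,f)$.
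\end{lem}

\begin{proof}
Let $b_1=1,b_2,\dots,b_h$ span $A$ modulo $K$, and write
$$b_ja_i=\sum_kc_{ijk}b_k+y_{ij}b_1,\qquad y_{ij}\in K.$$
Apply this rule to $w$ from left to right. Modulo $K^d$, the word becomes a combination of the elements $y_{i_1j_1}\cdots y_{i_lj_l}b_k$ with $l<d$. The coefficients are universal polynomials of degree at most $L$ in the $c_{ijk}$. Let $\xi$ list the $c_{ijk}$ and the values of $f$ on these elements.
\end{proof}

\subsection{Random Words}
Put $R=(r+1)^d$. Let $u$ be a product of $R$ blocks $a_1^{m_1}\cdots a_r^{m_r}$, with all exponents independent and uniform in $\{1,\dots,4dR\}$. This is a variant of the random subproducts of \cite{Ba}, and it shares their key property:
\begin{equation}\label{escape}
\Pr(u\in\Gamma')\leq\tfrac12\quad\text{for every proper subgroup }\Gamma'\subset\Gamma.
\end{equation}
Indeed, let $a_i$ be the last generator outside $\Gamma'$, and fix every exponent except that of $a_i$ in the last block. Two consecutive values of this exponent cannot both put $u$ in $\Gamma'$.

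Put $k=4n^2+d$ and $\ell=h\sum_{l<d}(kh)^l$. Take independent copies $u_1,\dots,u_k$ of $u$. Let $v$ be uniform among the nonempty positive words of length at most $\ell$ in $k$ letters, and set
$$w=v(u_1,\dots,u_k).$$
Then $w$ is a positive word in the $a_i$ whose length is at most some $L$ with $\log L=O(\log r)$. Let $\mathcal O$ be the ring of germs of holomorphic functions at $0\in\C$, and let $\mathcal K$ be its field of fractions.

\begin{lem}\label{random}
There is $\epsilon>0$, depending only on $n$, such that the following hold.
\begin{enumerate}
\item[$(i)$] Let $f\neq0$ be a functional on $\C\Gamma$ with $f(1)=0$ and $f(K^d)=0$, where $K$ is an ideal of codimension at most $h$. Then $\Pr(f(w)\neq0)\geq\epsilon$.
\item[$(ii)$] Let $\rho\colon\Gamma\to\mathrm{SL}(n,\mathcal K)$ have some trace outside $\mathcal O$. Then $\Pr(\tr\rho(w)\notin\mathcal O)\geq\epsilon$.
\item[$(iii)$] Let $f\neq0$ be a functional on $\C\Gamma$ with $f(I^{d+1})=0$. Then $\Pr(f(w)=0)\leq1/(4R)$.
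\end{enumerate}
\end{lem}

\begin{proof}
$(i)$ The algebra $A=\C\Gamma/K^d$ is finite dimensional by Lemma \ref{expand}, applied with $2r$ generators. Its unital subalgebras are closed under inverses. So by \eqref{escape}, each new $u_i$ avoids a given proper subalgebra with probability at least $1/2$.

Reveal the $u_i$ one at a time, and let $B$ be the subalgebra generated so far. After at most $h$ successful steps we have $B+K=A$. Let $j<d$ be maximal with $f(K^j)\neq0$. For $i=0,\dots,j$ we seek $y\in B\cap K^i$ with $f(yK^{j-i})\neq0$, starting from $y=1$.

Given such a $y$ with $i<j$, the set
$$J=\{x\in K\mid f(yAxK^{j-i-1})=0\}$$
is an ideal properly contained in $K$. If $B\cap K\subset J$, then $B+J$ is a proper subalgebra. With probability at least $1/2$ the next sample lies outside it, and then the enlarged $B$ satisfies $B\cap K\not\subset J$. So we may choose $x\in B\cap K$ outside $J$. Since $A=B+K$ and $f(K^{j+1})=0$, there is $b\in B$ with $f(ybxK^{j-i-1})\neq0$. Replace $y$ by $ybx$.

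At $i=j$ we get $f(yB)\neq0$ in the same way. Thus, with probability at least $2^{-k}$, the functional $f$ is nonzero on the algebra generated by $u_1,\dots,u_k$. By Lemma \ref{expand} that algebra has dimension at most $\ell$, so it is spanned by words of length at most $\ell$. Since $f(1)=0$, one of the boundedly many choices of $v$ works.

$(ii)$ Call $(u_1,\dots,u_k)$ \emph{bounded} if all positive words of length at most $d$ in the $\rho(u_i)$ have trace in $\mathcal O$. Removing $X_0$ from the identity in (F1) expresses $X_1\cdots X_d$ through shorter words, with coefficients polynomial in such traces. So for a bounded tuple, the $\mathcal O$-algebra $\Lambda$ generated by the $\rho(u_i)$ is a finite $\mathcal O$-module, and all its traces lie in $\mathcal O$. It is free of rank at most $n^2$. By Nakayama's lemma, at most $n^2$ of the $\rho(u_i)$ suffice to generate it as an algebra.

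Call an index $i$ \emph{essential} if $\rho(u_i)$ is not in the $\mathcal O$-algebra generated by the others. A bounded tuple has at most $n^2$ essential indices. By symmetry, as in the sampling lemma of \cite{GW}, the probability that the tuple is bounded and $k$ is essential is at most $n^2/k\leq1/4$.

On the other hand, suppose $(u_1,\dots,u_{k-1})$ is bounded and generates $\Lambda'$. Then $\rho^{-1}(\Lambda')$ is a subgroup by the Cayley--Hamilton theorem, and it is proper by hypothesis. By \eqref{escape}, the probability that the tuple is bounded and $k$ is not essential is at most $1/2$. So the tuple is unbounded with probability at least $1/4$, and then some choice of $v$ works.

$(iii)$ Fix $v$. Then $f(w)$ is a polynomial of degree at most $d$ in the exponents. By the Schwartz--Zippel lemma it suffices to show that this polynomial is nonzero.

Let $U\subset1+I/I^{d+1}$ be the unipotent group generated by the one-parameter subgroups through the $a_i$. Its dimension is at most $R$. The closure of the set of products of $l$ blocks, with complex exponents, grows in dimension with $l$ until it equals $U$. So the values of $u$ are Zariski dense in $U$. Choose a letter occurring $m\geq1$ times in $v$, and set the exponents of all other $u_i$ to zero. The polynomial becomes $f(u^m)$. The $m$-th power map of $U$ is onto and $U$ spans $\C\Gamma/I^{d+1}$, so this is nonzero.
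\end{proof}

\begin{proof}[Proof of Theorem \ref{words}]
Take independent copies $w_1,\dots,w_M$ of $w$, and let $\phi=(\T(w_1),\dots,\T(w_M))$.

Consider the family of all sets $\{w: |f(w)|>T\}$, where $T\geq0$ and $f$ kills $K^d$ for some ideal $K$ of codimension at most $h$. By Lemma \ref{expand}, membership of each word is decided by one real polynomial inequality of degree $O(L)$ in $p=O(r^{d-1})$ parameters. By \cite{GJ}, such a family has VC-dimension $O(p\log L)=O(r^{d-1}\log r)$.

The $\epsilon$-net theorem \cite{HW} says that a number of independent samples proportional to the VC-dimension, with a factor depending on $\epsilon$, will with probability at least $3/4$ meet every member of the family that has probability at least $\epsilon$. Choose $C_n$ so that this applies to our $M$ samples. This event has three consequences.

First, $\phi$ is injective on closed points. Apply Lemma \ref{random}$(i)$ to $f=\tr\rho-\tr\rho'$, with $K$ the kernel of $\rho\oplus\rho'$.

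Second, $\phi$ is injective on the tangent space at every non-central point. Apply Lemma \ref{random}$(i)$ to a nonzero tangent vector, using Lemma \ref{vanish}$(ii)$.

Third, $\phi$ is finite. Otherwise it is not proper, and some curve in $\X(\Gamma)$ has a branch at infinity along which $\phi$ is bounded. Lifting the curve gives $\rho\colon\Gamma\to\mathrm{SL}(n,\mathcal K)$ with some trace outside $\mathcal O$, but with all $\tr\rho(w_i)\in\mathcal O$. The random word takes finitely many values, so
$$\{w:\tr\rho(w)\notin\mathcal O\}=\{w:|\tr\rho_\zeta(w)|>T\}$$
for large $T$ and a specialization $\rho_\zeta$ at some $\zeta\neq0$ near $0$. This set belongs to our family, and by Lemma \ref{random}$(ii)$ it has probability at least $\epsilon$. It therefore contains some $w_i$, a contradiction.

It remains to treat the central points. Tangent vectors at the trivial character kill $I^{d+1}$, by Lemma \ref{vanish}$(i)$, and they form a space of dimension $e_n(\Gamma)\leq R$. By Lemma \ref{random}$(iii)$, each new word shrinks the common kernel of the differentials chosen so far, if that kernel is nonzero, except with probability at most $1/(4R)$. Since $M\geq e_n(\Gamma)$, the kernel reaches zero with probability at least $3/4$. By twisting, it is then zero at every central point.

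So, with probability at least $1/2$, the map $\phi$ is finite, injective on closed points, and injective on all tangent spaces. It is then a closed embedding. The lower bound is Proposition \ref{trivial}.
\end{proof}

\end{document}
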